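\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[round,authoryear]{natbib}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\amax}{\overline\alpha}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A $1+o(1)$ Price-of-Anarchy Bound for\\ Prior-Free Repeated Allocation with Fair Floors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One indivisible good is allocated in each of many rounds, without money, by a mechanism that does not know the players' value distributions. Each player can be guaranteed her fair floor against arbitrary collusion, which bounds the price of anarchy by $1.283$ \citep{Cs26}. We show how to remove this loss while keeping the guarantee.

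With private distributions, a market for priority has price of anarchy $1+\widetilde O(\amax^{1/8})$, where $\amax$ is the largest share. With $n$ equal shares, no mechanism with the guarantee does better than $1+\Omega(n^{-3})$. If the players know one another's distributions, price of anarchy exactly $1$ is attainable for every share vector. The main tool is a stability theorem for market prices that is uniform over all reports.
\end{abstract}

\section{Introduction}

\subsection{The problem and the headline results}

A telescope or a computing cluster must go to one of several users each day, and only the users know what each day is worth to them. When payments are ruled out, the designer can charge only in future access. This suffices for nearly efficient outcomes if she knows the value distributions \citep{JS07,GBI21a}. We study \emph{prior-free} mechanisms, which know only the horizon $T$ and the shares $\alpha_i$ to which the players are entitled.

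A player with share $\alpha$ and value quantile function $Q_D$ can be guaranteed the \emph{fair floor}
\begin{equation}\label{eq:floor}
\phi(\alpha,D)=\int_0^1Q_D(u)\,u^{1/\alpha-1}\,du
\end{equation}
per round, even if the others collude against her \citep{Cs25}. A repeated first-price auction in virtual money achieves this \citep{Cs26}. Every equilibrium pays at least the floors, and no feasible utility vector exceeds $1.283$ times the floors in all coordinates. Hence the Pareto price of anarchy is at most $1.283$.

Better guarantees cannot close the remaining gap, since the floors of $n$ identical players already add up to the efficient welfare. When the players differ, however, the floors leave gains from trade unassigned. Both papers leave open how much of this surplus can be obtained in equilibrium. We prove three results, all for mechanisms that keep the full floor guarantee as $T\to\infty$.

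\begin{enumerate}[label=(\arabic*),leftmargin=2em]
\item \emph{Private distributions.} There is a prior-free mechanism all of whose equilibria have price of anarchy $1+O(\amax^{1/8}\log(e/\amax))$, where $\amax=\max_i\alpha_i$. The bound covers mixed equilibria and is uniform over all integrable value distributions.
\item \emph{Commonly known distributions.} In the equilibrium model of \citet{Cs26}, the players know the distributions and the designer does not. There, a second prior-free mechanism has price of anarchy exactly $1$, for every number of players and every share vector.
\item \emph{A lower bound.} With private distributions and $n$ equal shares, every mechanism has price of anarchy at least $1+\Omega(n^{-3})$.
\end{enumerate}

For equal shares, the best price of anarchy compatible with fair floors is therefore $1$ when the players know the distributions, and $1+n^{-\Theta(1)}$ when they do not. The cost is simplicity. Both mechanisms need an initial report, and our finite-horizon error bounds are much weaker than those of the auction.

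\subsection{The market for priority}

Turn each player's value rank into an exponential waiting time, short when her value is high. Divide the flow of time among the players, so that by time $t$ the clock of player $i$ has advanced by $N_i(t)$, with $\sum_iN_i(t)=t$. The first clock to reach its owner's waiting time wins the good.

A player's expected utility is then a concave function of her own $N_i$ alone. The fair floor is the utility of the proportional clock $N_i(t)=\alpha_it$. We thus have an exchange economy with private goods, in which the floors are the utilities of the endowments. A competitive equilibrium is efficient and gives everyone at least her floor. Our first mechanism computes this equilibrium for the reported distributions and enforces it over the $T$ rounds.

\subsection{Why prices should be stable}

A market is efficient under strategic reports if single players cannot move prices. Small shares do not ensure this in a general economy, where equilibrium prices can jump. Genericity assumptions do not help, because the reports are chosen by the players.

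In our market, the price density $p(t)$ decreases in $t$. Suppose that $p$ and $p'$ both clear the same market, and put $Z(t)=\int_0^t\log(p/p')$. The budget constraints imply $\int Z(p-p')\le0$. The logarithmic mean $\ell$ of $p$ and $p'$ is also decreasing, so
\[
\int Z\,(p-p')\,dt=\int \ell Z\,dZ=\frac12\int Z^2\,(-d\ell)\ge0 .
\]
This forces $p=p'$. Section~\ref{sec:stability} turns this sketch into a quantitative theorem that allows a small share of the players to change their reports arbitrarily.

\subsection{Relation to prior work}

The closest papers are \citet{Cs25,Cs26}, from which we take the model, the floor, and the efficiency measure. They build on the guaranteed-utility mechanisms of \citet{CLRT24}. A related line compares each player with an individual ideal utility instead of the Pareto frontier \citep{GBI21b,LBFT26,LOFBT26}.

The clock parametrization of allocation rules is not new. Our partitions of time are essentially the principal curves by which \citet{AKS26} describe extremal reduced-form auctions. We use them as the commodity space of a pseudo-market in the sense of \citet{HZ79}. Our prices have a second-price interpretation related to pacing equilibria, which in general are not unique \citep{CKSS22}.

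Incentives in large markets go back to \citet{RP76}. \citet{CT16} prove that the price of anarchy of large Fisher markets tends to one under homogeneity and gross substitutes. We assume neither. The integration by parts above resembles the proof of the law of demand by \citet{H83}.

Three further ingredients adapt known methods. Our quotas follow \citet{JS07} and the conditional frequency tests of \citet{ET13}. Result (2) uses the first-deviator argument of \citet{AM92}, adapted to respect the floors and to handle a continuum of distributions. Result (3) is a deficit argument in the manner of \citet{MS83}.

\section{Model, benchmark, and main theorems}

\subsection{Mechanisms and equilibria}

There are $n\ge2$ players with shares $\alpha_i>0$ summing to one. The \emph{type} of player $i$ is a nonnegative integrable distribution $D_i$. Types are drawn independently from arbitrary finitely supported priors. The players know the priors, and each learns only her own type. The distributions are \emph{commonly known} if all priors are point masses.

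In each of $T$ rounds, player $i$ privately observes a fresh independent value $V_i\sim D_i$. The players send simultaneous messages, and at most one receives the good. Utility is the sum of the values received. A mechanism may also collect simultaneous messages before the first round, and may reveal any part of the past. It is \emph{prior-free} if it depends only on $T$ and the shares. We write $V_i=Q_{D_i}(R_i)$, where the \emph{rank} $R_i$ is uniform on $[0,1]$ and is randomized privately at atoms.

Asymptotic statements concern one mechanism for each $T$, with the shares fixed. Such a sequence has the \emph{fair-floor guarantee} if each player has a strategy, depending only on her own type, that gives her expected utility at least $T\phi(\alpha_i,D_i)-o(T)$ against every joint strategy of the others.

In a \emph{$\delta$-equilibrium}, no type of any player can gain more than $\delta$ by deviating. Our message sets are finite, so rounding the values and applying Nash's theorem gives $\delta$-equilibria for every $\delta>0$. A \emph{limit outcome} $x=(x_i(D_i))_{i,D_i}$ is an accumulation point of the per-round expected utilities of the types in $\delta_T$-equilibria, where $\delta_T=o(T)$.

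\subsection{Pareto price of anarchy}

For a profile $D$, let $\mathcal U(D)$ be the set of expected-utility vectors of arbitrary randomized one-round allocation rules.

\begin{definition}[Pareto price of anarchy]
A vector $(u_i(D_i))_{i,D_i}$ is \emph{feasible} if there are vectors $v(D)\in\mathcal U(D)$ with $u_i(D_i)=\E[v_i(D)\mid D_i]$. An outcome $x$ has \emph{price of anarchy at most $\lambda$} if no feasible $u$ satisfies $u_i(D_i)>\lambda x_i(D_i)$ for all players and types.
\end{definition}

For commonly known distributions this is the definition of \citet{Cs26}, and price of anarchy one means weak Pareto efficiency. The comparison vector $u$ is subject to no incentive or fairness constraints.

\subsection{Main theorems}

\begin{theorem}[Private distributions]\label{thm:private}
There is an absolute constant $c$ such that, for every share vector, some prior-free mechanisms with finite message sets have the following properties.
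\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item Each player has a \emph{sincere} strategy that provides the fair-floor guarantee.
\item For all priors, every limit outcome has price of anarchy at most $1+\varepsilon$, where
\[
\varepsilon=c\,\amax^{1/8}\log(e/\amax).
\]
\item Under sincere play, for every fixed profile $D$, every accumulation point of the per-round utilities has price of anarchy one.
\end{enumerate}
\end{theorem}

The proof of (ii) gives a statement about every player. In each equilibrium there is a common price function at which every type obtains, up to $o(1)$, a $1/(1+\varepsilon)$ fraction of the best utility that her share can buy; see \eqref{eq:certificate}.

\begin{theorem}[Commonly known distributions]\label{thm:common}
Fix any share vector and any sequence $\delta_T=o(T)$. There are prior-free mechanisms with finite message sets and the fair-floor guarantee such that, for every commonly known profile $D$, every limit outcome of $\delta_T$-equilibria has price of anarchy one.
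\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
There is an absolute constant $c'>0$ with the following property. For every $n\ge2$ and equal shares, there are priors under which every limit outcome of every sequence of mechanisms with the fair-floor guarantee has price of anarchy at least $1+c'n^{-3}$. This holds even if the mechanisms depend on the priors.
\end{theorem}

Section~\ref{sec:market} reduces the repeated problem to a static market, and Section~\ref{sec:stability} proves that its prices are stable. The three theorems are proved in Sections~\ref{sec:private}--\ref{sec:lower}.

\section{Reduction to a market for priority}\label{sec:market}

\subsection{Clocks and feasible utilities}

We identify a distribution $D$ with the nonincreasing function $a(s)=Q_D(e^{-s})$, $s>0$, and put
\[
A(z)=\int_0^za(s)\,ds,\qquad \|a\|=\int_0^\infty|a(s)|e^{-s}\,ds .
\]
Thus $\|a-\hat a\|$ is the $L^1$ distance between the quantile functions.

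A \emph{bundle} is a nondecreasing $1$-Lipschitz function $N$ on $[0,\infty)$ with $N(0)=0$. Its utility is
\[
U_a(N)=\int_0^\infty A(N(t))\,e^{-t}\,dt .
\]
This functional is concave and vanishes at $N=0$. Since $N(t)\le t$, Fubini's theorem gives
\begin{equation}\label{eq:lip}
|U_a(N)-U_{\hat a}(N)|\le\|a-\hat a\| .
\end{equation}
A \emph{partition} consists of $n$ bundles with $\sum_iN_i(t)=t$. Its \emph{clock rule} gives the good to the player with the smallest time
\[
\sigma_i=\inf\{t:N_i(t)\ge-\log R_i\}.
\]

\begin{lemma}[Utility of a clock rule]\label{lem:clock}
The clock rule gives player $i$ expected utility $U_{a_i}(N_i)$. The proportional bundle $N_i(t)=\alpha_it$ has utility $\phi(\alpha_i,D_i)$.
\end{lemma}

\begin{proof}
The times are independent, with $\Pr(\sigma_i>t)=e^{-N_i(t)}$. Their minimum is almost surely finite and attained once. Player $i$ wins at time $t$ with probability element $e^{-t}dN_i(t)$, and her value is then $a_i(N_i(t))$. Her utility is therefore $\int e^{-t}\,dA_i(N_i(t))=U_{a_i}(N_i)$. For the proportional bundle this equals $\int a_i(s)e^{-s/\alpha_i}ds$, which is \eqref{eq:floor} after substituting $u=e^{-s}$.
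\end{proof}

Call $a$ \emph{regular} if it is continuous and strictly decreasing on $[0,\infty)$ and tends to zero. Regular functions are dense among all types in the norm $\|\cdot\|$. For regular $a_1,\dots,a_n$ and nonnegative weights $w\ne0$, define
\[
L_j(y)=\bigl|\{s>0:w_ja_j(s)>y\}\bigr|\qquad(y>0).
\]
The sum $\sum_jL_j$ decreases continuously and strictly from $\infty$ to $0$ on $(0,\max_jw_ja_j(0)]$. Let $b$ be its inverse. Then
\begin{equation}\label{eq:partition}
N_j(t)=L_j(b(t))
\end{equation}
is a partition. Since $b(\sigma_j)=w_jV_j$ when $w_j>0$, its clock rule selects the largest weighted value.

\begin{lemma}[Clock rules suffice]\label{lem:suffice}
For every profile $D$ and every $u\in\mathcal U(D)$, some partition satisfies $U_{a_i}(N_i)\ge u_i$ for all $i$.
\end{lemma}

\begin{proof}
The partitions form a convex set, compact under locally uniform convergence, on which each $U_{a_i}$ is concave and continuous. Hence the vectors dominated by the utilities of some partition form a closed, convex, downward closed set. By separation, it suffices to prove, for $w\ge0$, that
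\[
\max_{N}\sum_iw_iU_{a_i}(N_i)\ge\E\bigl[\max_iw_iV_i\bigr].
\]
For regular types, \eqref{eq:partition} gives equality. Both sides are continuous in the types, by \eqref{eq:lip}, so the inequality holds in general.
\end{proof}

\subsection{Market-clearing prices}

For the partition \eqref{eq:partition}, define the price density and the price function by
\[
p(t)=b(t)e^{-t},\qquad C(t)=\int_t^\infty p(s)\,ds .
\]
The \emph{cost} of a bundle $N$ is $\int Np\,dt=\int C\,dN$. Let $S_j(w)$ be the cost of $N_j$.

These costs are expected payments in an auxiliary auction. Give each player an independent unit-rate Poisson process on $(0,\infty)$, and call $w_ja_j(s)$ a \emph{bid} of player $j$ for each of her points $s$. The number of her bids above $y$ is Poisson with mean $L_j(y)$. Under the change of variable $y=b(t)$, the positive bids form a unit-rate Poisson process in which player $j$ has intensity $dN_j$. Let the owner of the highest bid pay the second-highest bid, even if it is her own. Her expected payment is
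\begin{equation}\label{eq:auction}
\int_0^\infty\Bigl(\int_t^\infty b(s)e^{-(s-t)}ds\Bigr)e^{-t}\,dN_j(t)=S_j(w).
\end{equation}

\begin{proposition}[Competitive equilibrium]\label{prop:clear}
Every regular profile has \emph{clearing weights} $w>0$, meaning that $S_j(w)=\alpha_j$ for all $j$. For such weights, $N_j$ maximizes $U_{a_j}$ among the bundles of cost at most $\alpha_j$. Moreover,
\begin{equation}\label{eq:pricebounds}
\int_0^\infty C\,dt=\int_0^\infty tp\,dt=1,\qquad p(t)\le\frac2{t^2},\qquad C(t)\le\min\Bigl\{\frac1t,\frac2{t^2}\Bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $w$ range over the simplex. Bids are bounded, and the highest bid is almost surely positive and unique. By \eqref{eq:auction} and dominated convergence, $S_j$ is continuous. Also $S=\sum_jS_j>0$, and $S_j=0$ when $w_j=0$. Thus every $w$ belongs to one of the closed sets $\{S_j\ge\alpha_jS\}$ with $w_j>0$. The Knaster--Kuratowski--Mazurkiewicz lemma gives a point in all these sets. Summing over $j$ shows that all the inequalities are equalities, so $w>0$. Rescale $w$ to make $S=1$.

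For each $t$, the concave function $z\mapsto w_jA_j(z)-b(t)z$ is maximized over $z\ge0$ at $N_j(t)$. Multiplying by $e^{-t}$ and integrating proves optimality.

The identities in \eqref{eq:pricebounds} say that $S=1$. They give $tC(t)\le1$ and, since $p$ decreases, $t^2p(t)/2\le1$. Finally, $C\le p$ because $b$ decreases.
\end{proof}

\subsection{Enforcement in the repeated game}

Fix an integer $k$. The \emph{class} of player $i$ is $\lceil kR_i\rceil\in[k]$. Let $q_i(h)$ be her mean value in class $h$. We also regard $q_i$ as a step quantile function, which converges to $Q_{D_i}$ in $L^1$ as $k\to\infty$.

A \emph{class rule} assigns winning probabilities $\chi_i(c)$, with sum at most one, to each $c\in[k]^n$, with $\chi_i$ nondecreasing in $c_i$. Its payoffs are
\[
\pi_i(\chi)=k^{-n}\sum_cq_i(c_i)\chi_i(c).
\]
A partition defines a class rule: draw each rank uniformly within its class and apply the clock rule. By Lemma~\ref{lem:clock}, its payoffs are $U_{q_i}(N_i)$.

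\begin{lemma}[Conditional quotas]\label{lem:enforce}
For every class rule $\chi$ there is a $T$-round mechanism, whose messages are classes, with the following properties. Put $\mathcal E_i=6nk^{n+1}\E[V_i]\,T^{2/3}$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item Announcing her true classes gives player $i$ at least $T\pi_i(\chi)-\mathcal E_i$ against every joint strategy of the others.
\item Under every strategy profile, she receives at most $T\pi_i(\chi)+\mathcal E_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
In round $s$ the mechanism records a class profile $c^s$ and applies $\chi(c^s)$. It records a player's announcement until she is suspended, and a fresh uniform class afterwards. For $z\in[k]^j$, put
\[
M_z^m=\sum_{s\le m}\one_{\{c^s_{<j}=z_{<j}\}}\Bigl(\one_{\{c^s_j=z_j\}}-\frac1k\Bigr).
\]
Player $j$ is suspended permanently after the first round in which $|M_z^m|>T^{2/3}$ for some $z\in[k]^j$.

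After suspension, the increments of $M_z$ are martingale differences bounded by one. Hence $\E|M_z^T|\le T^{2/3}+1+\sqrt T\le3T^{2/3}$ under all strategies. The number of occurrences of the prefix $z$ is $M_z^T$ plus $1/k$ times the number of occurrences of $z_{<j}$. By induction on $j$, the count of each full profile differs from $Tk^{-n}$ by at most $3nT^{2/3}$ in expectation. So, for every $F:[k]^n\to[0,F_{\max}]$,
\begin{equation}\label{eq:quota}
\Bigl|\E\sum_sF(c^s)-Tk^{-n}\sum_cF(c)\Bigr|\le3nk^nF_{\max}T^{2/3}.
\end{equation}
Throughout, the current rank of player $i$ is independent of the past and of $c^s_{-i}$.

If player $i$ announces true classes, her sums $M_z$ are martingales. Doob's inequality bounds her suspension probability by $k^nT^{-1/3}$. Until suspension, her conditional expected payoff in round $s$ is $F(c^s)$, where $F(c)=q_i(c_i)\chi_i(c)\le k\E[V_i]$. Now \eqref{eq:quota} gives (i).

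For (ii), write $\chi_i(c)=\sum_hd_h(c_{-i})\one_{\{c_i\ge h\}}$ with $d_h\ge0$ and $\sum_hd_h\le1$. Put $v_1=0$ and $v_h=Q_{D_i}((h-1)/k)\le k\E[V_i]$ for $h>1$. Since
\[
V_i\one_{\{c_i\ge h\}}\le(V_i-v_h)_++v_h\one_{\{c_i\ge h\}},
\]
her expected payoff is at most $\E\sum_sF(c^s)$ for
\[
F(c)=\sum_hd_h(c_{-i})\Bigl(\E[(V_i-v_h)_+]+v_h\one_{\{c_i\ge h\}}\Bigr)\le2k\E[V_i].
\]
Averaging the bracket over $c_i$ gives $\int_{(h-1)/k}^1Q_{D_i}$. The average of $F$ is therefore $\pi_i(\chi)$, and \eqref{eq:quota} gives (ii).
\end{proof}

\section{Stability of prices}\label{sec:stability}

Fix two regular profiles and clearing weights for each. Primes refer to the second profile and never denote derivatives.

\begin{theorem}[Price stability]\label{thm:stable}
There is an absolute constant $c_0$ such that, if the profiles differ only on players of total share at most $\eta\in(0,1]$, then
\[
|C(t)-C'(t)|\le c_0\bigl(\eta\log^2(e/\eta)\bigr)^{1/3}\,t^{-4/3}\qquad(t>0).
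\]
\end{theorem}

Letting $\eta\downarrow0$ shows that the clearing price function of a profile is unique. We first show that few weights can change by a large factor.

\begin{lemma}[Large changes of weight]\label{lem:tail}
For $K>0$, the players with $a_j=a'_j$ and $w_j>e^Kw'_j$ have total share at most $2e^{-K/3}$.
\end{lemma}

\begin{proof}
Let $I$ be this set of players, and put $\theta=e^{-K/3}$. If $b(\theta t)\le e^Kb'(t)$, then $N'_j(t)\le N_j(\theta t)$ for $j\in I$, so $\sum_{j\in I}N'_j(t)\le\theta t$. Otherwise $p'(t)\le e^{-K}p(\theta t)$. Consequently,
\[
\sum_{j\in I}\alpha_j=\int\sum_{j\in I}N'_j\,p'\,dt
\le\theta\int tp'(t)\,dt+e^{-K}\int tp(\theta t)\,dt
=\theta+\frac{e^{-K}}{\theta^2}=2e^{-K/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
For $\eta\ge1/3$ the claim follows from \eqref{eq:pricebounds}, which gives $C,C'\le2t^{-4/3}$. Assume $\eta<1/3$, and put $K=3\log(e/\eta)$. Call player $j$ \emph{good} if $a_j=a'_j$ and $\Delta_j=\log(w_j/w'_j)$ lies in $[-K,K]$. Call her \emph{bad} otherwise. By Lemma~\ref{lem:tail}, applied in both directions, the bad players have total share $\zeta\le3\eta<1$.

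Put
\[
L=\sum_{j\text{ good}}L_j,\qquad X=\sum_{j\text{ bad}}L_j,\qquad B=L^{-1}.
\]
Thus $B\le b$ is the bid curve of the good players alone. Define
\[
\delta=\log(B/B'),\qquad Z(m)=\int_0^m\delta,\qquad g(m)=e^{-m}\bigl(1-e^{-X(B(m))}\bigr).
\]
The bound on the $\Delta_j$ gives $|\delta|\le K$ and $|Z(m)|\le Km$. The functions $B$ and $g$ are continuous and of bounded variation, and $g(m)\le e^{-m}$. Hence all boundary terms below vanish at infinity.

\medskip\noindent\emph{Step 1: the bad players pay little.}
Their total expected payment in the auction \eqref{eq:auction} is $\zeta$. The highest good bid is $B(m)$, where $m$ has density $e^{-m}$. If a bad bid exceeds it, a bad player pays at least $B(m)$. Therefore
\begin{equation}\label{eq:bad1}
\int gB\,dm\le\zeta .
\end{equation}
If no good bid and at least two bad bids exceed $y$, a bad player pays more than $y$. Therefore
\begin{equation}\label{eq:bad2}
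\int_0^\infty e^{-L}\bigl(1-(1+X)e^{-X}\bigr)\,dy\le\zeta .
\end{equation}
Comparing derivatives shows that $(1-e^{-x})^2\le2(1-(1+x)e^{-x})$ for $x\ge0$. Substituting $y=B(m)$, we obtain
\begin{equation}\label{eq:bad3}
\int g^2e^m\,(-dB)\le\int_0^\infty e^{-L}(1-e^{-X})^2\,dy\le2\zeta .
\end{equation}
The same bounds hold with primes.

\medskip\noindent\emph{Step 2: the budgets of the good players.}
In this step, sums run over good players. Put $n_j(m)=L_j(B(m))$. Since $B$ is the joint decreasing rearrangement of the functions $w_ja_j$,
\[
\int_0^m\log B=\max\Bigl\{\sum_j\int_0^{z_j}\log(w_ja_j(s))\,ds:\ z_j\ge0,\ \sum_jz_j=m\Bigr\},
\]
and the maximum is attained at $z_j=n_j(m)$. Inserting the maximizer for each profile into the problem for the other gives
\begin{equation}\label{eq:sandwich}
\sum_j\Delta_jn'_j(m)\le Z(m)\le\sum_j\Delta_jn_j(m).
\end{equation}

Let $t(m)=m+X(B(m))$. Then $b(t(m))=B(m)$ and $N_j(t(m))=n_j(m)$, while $N_j$ vanishes before $t(0)$. Changing variables in the budget equation gives $\alpha_j=\int n_j\,d\mu$, where $\mu$ is the nonnegative measure
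\[
d\mu=B\,d\bigl(-e^{-t(m)}\bigr)=Be^{-m}\,dm+B\,dg .
\]
By \eqref{eq:sandwich}, $\int Z\,d\mu\le\sum_j\Delta_j\alpha_j\le\int Z\,d\mu'$. That is,
\begin{equation}\label{eq:budget}
\int Z\,(B-B')e^{-m}\,dm\le-\int ZB\,dg+\int ZB'\,dg' .
\end{equation}

\medskip\noindent\emph{Step 3: a quadratic estimate.}
Put $\Lambda=\int_0^1B^{1-\theta}(B')^\theta\,d\theta$ and $\ell=\Lambda e^{-m}$. Then $\ell$ is positive and decreasing, and $(B-B')e^{-m}=\ell\delta$. Both partial derivatives of $\Lambda$ with respect to $B$ and $B'$ are at least
\[
\int_0^1(1-\theta)e^{-K\theta}\,d\theta\ge\frac1K-\frac1{K^2}\ge\frac1{2K}.
\]
The left side of \eqref{eq:budget} therefore equals
\[
\frac12\int Z^2\,(-d\ell)\ \ge\ \frac12\int Z^2\ell\,dm+\frac1{4K}\int Z^2e^{-m}\,(-dB-dB').
\]
For the right side, integrate by parts and use $g|Z|\le Z^2e^{-m}/(4K)+Kg^2e^m$. By \eqref{eq:bad1} and \eqref{eq:bad3},
\[
\Bigl|\int ZB\,dg\Bigr|\le K\int gB\,dm+\int g|Z|\,(-dB)
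\le3K\zeta+\frac1{4K}\int Z^2e^{-m}\,(-dB),
\]
and likewise with primes. The finite integrals against $dB$ and $dB'$ cancel, leaving
\begin{equation}\label{eq:energy}
\int Z^2\ell\,dm\le12K\zeta .
\end{equation}

\medskip\noindent\emph{Step 4: prices without the bad players.}
Since $\ell$ decreases, \eqref{eq:energy} gives
\[
|Z(t)|^3\le3K\int_0^tZ^2\,dm\le\frac{36K^2\zeta}{\ell(t)} .
\]
Let $C_0(t)=\int_t^\infty Be^{-m}dm$. Integrating by parts,
\[
|C_0(t)-C_0'(t)|=\Bigl|\int_t^\infty\ell\,dZ\Bigr|
\le\ell(t)|Z(t)|+\int_t^\infty|Z|\,(-d\ell)
\le\frac52(36K^2\zeta)^{1/3}\ell(t)^{2/3}.
\]
As $\ell\le\max\{p,p'\}\le2/t^2$, this is $O((K^2\zeta)^{1/3}t^{-4/3})$.

\medskip\noindent\emph{Step 5: restoring the bad players.}
The integral $\int s\,(b-B)e^{-s}ds$ is the expected increase in the second-highest bid when the bad bids are added. Computing it level by level and using \eqref{eq:bad2}, we get
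\[
\int_0^\infty s\,(b-B)e^{-s}\,ds\le\int_0^\infty Le^{-L}(1-e^{-X})\,dy+\zeta .
\]
The probability that exactly two good bids exceed $y$ is $L^2e^{-L}/2$. Its integral is at most the expected second-highest bid, which is $1$. By Cauchy--Schwarz and \eqref{eq:bad3}, the right side is at most $2\sqrt\zeta+\zeta\le3\sqrt\zeta$. With \eqref{eq:pricebounds}, this gives
\[
0\le C(t)-C_0(t)\le\min\Bigl\{\frac{3\sqrt\zeta}t,\frac2{t^2}\Bigr\}
\le\Bigl(\frac{3\sqrt\zeta}t\Bigr)^{2/3}\Bigl(\frac2{t^2}\Bigr)^{1/3}
=(18\zeta)^{1/3}t^{-4/3}.
\]
The same holds with primes. Combining Steps 4 and 5 proves the theorem.
\end{proof}

\section{Efficient equilibria with private distributions}\label{sec:private}

\subsection{A common price for independent reports}

Fix clearing weights for each regular profile $r$. Write $C_r$ for the price function and $N_i^r$ for the bundles.

\begin{proposition}[Common price]\label{prop:common}
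Let $r$ be a random regular profile with independent, finitely supported coordinates. There is a function $P\ge0$ with $\int_0^\infty P\,dt=1$ such that, for every player $i$, every regular $a$, and every bundle $N$ with $\int P\,dN\le\alpha_i$,
\[
\E\bigl[U_a\bigl(N_i^{(a,r_{-i})}\bigr)\bigr]\ge\frac{U_a(N)}{1+\varepsilon},
\qquad \varepsilon=c\,\amax^{1/8}\log(e/\amax),
\]
where $c$ is an absolute constant.
\end{proposition}

\begin{proof}
Put
\[
\rho=\amax/2,\qquad s=\sqrt{\tfrac12\amax\log(1/\rho)},\qquad
\eta=\min\{1,\amax+2s\},\qquad \tau=\bigl(\eta\log^2(e/\eta)\bigr)^{1/4}.
\]
Let the distance between two profiles be the total share of the players on which they differ.

We use the inequality of \citet{McD89}. If changing coordinate $j$ changes a function of independent variables by at most $\alpha_j$, then a deviation of at least $s$ from its mean in a given direction has probability at most $\exp(-2s^2/\sum_j\alpha_j^2)$. Here this is at most $\rho$, since $\sum_j\alpha_j^2\le\amax$. Apply it to the distance from $r$ to a set $\mathcal A$ with $\Pr(r\in\mathcal A)\ge\rho$. The lower tail shows that the mean distance is at most $s$. The upper tail then shows that the distance is at most $2s$ with probability at least $1-\rho$. On this event, $(a,r_{-i})$ is within distance $\eta$ of $\mathcal A$.

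Define
\[
e(t)=c_0\tau^{4/3}(t+\tau)^{-4/3},\qquad P_0(t)=\frac{\E[C_r(t+\tau)]}{1-\rho}+e(t).
\]
Then $\kappa:=\int P_0\le(1-\rho)^{-1}+3c_0\tau$.

Suppose that $\int P_0\,dN\le\alpha_i$. The delayed bundle $N^\tau(t)=N((t-\tau)_+)$ has utility $e^{-\tau}U_a(N)$. Its cost at the profile $r$ is
\[
f(r)=\int C_r(t+\tau)\,dN(t).
\]
Let $f_0$ be the least number with $\Pr(f(r)\le f_0)\ge\rho$. Then $\Pr(f(r)\ge f_0)\ge1-\rho$, so $f_0\le\E[f(r)]/(1-\rho)$. Take $\mathcal A=\{f\le f_0\}$. By Theorem~\ref{thm:stable}, with probability at least $1-\rho$,
\[
f(a,r_{-i})\le f_0+\int e\,dN\le\int P_0\,dN\le\alpha_i .
\]
In that case $N^\tau$ is affordable. Proposition~\ref{prop:clear} now gives expected utility at least $(1-\rho)e^{-\tau}U_a(N)$.

Finally put $P=P_0/\kappa$. If $\int P\,dN\le\alpha_i$, apply the preceding paragraph to $N/\max\{1,\kappa\}$ and use concavity. The total loss factor is
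\[
\frac{e^\tau\max\{1,\kappa\}}{1-\rho}=1+O(\tau+\rho)=1+O\bigl(\amax^{1/8}\log(e/\amax)\bigr).\qedhere
\]
\end{proof}

\subsection{The mechanism and the proof of Theorem~\ref{thm:private}}

Fix a dense sequence of regular functions. At horizon $T$, each player reports one of its first $T$ members. The mechanism computes the clearing partition of the reported profile. It then enforces the associated class rule by Lemma~\ref{lem:enforce}, with $k=\lceil T^{1/(6n+6)}\rceil$.

The \emph{sincere} strategy reports an available function $\hat a_i$ closest to $a_i$ and then announces true classes.

\begin{proof}[Proof of Theorem~\ref{thm:private}]
Suppose that player $i$ is sincere and the others report $r_{-i}$. By \eqref{eq:lip} and Lemma~\ref{lem:enforce}(i), her per-round utility is at least
\begin{equation}\label{eq:sincere}
U_{\hat a_i}\bigl(N_i^{(\hat a_i,r_{-i})}\bigr)-o(1),
\end{equation}
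uniformly over the reports and later behavior of the others. The proportional bundle always costs $\alpha_i$. So Proposition~\ref{prop:clear}, Lemma~\ref{lem:clock}, and \eqref{eq:lip} give (i).

For (ii), consider a $\delta_T$-equilibrium with per-round utilities $x_i^T(D_i)$. The initial reports are independent, and the law of $r_{-i}$ does not depend on $D_i$. Let $P_T$ be the function given by Proposition~\ref{prop:common}. Every type can deviate to the sincere strategy. Hence \eqref{eq:sincere} and \eqref{eq:lip} give, for all $i$ and $D_i$,
\begin{equation}\label{eq:certificate}
x_i^T(D_i)\ge\frac1{1+\varepsilon}\sup\Bigl\{U_{a_i}(N):\int P_T\,dN\le\alpha_i\Bigr\}-o(1).
\end{equation}

Let $u$ be feasible, with witnesses $v(D)$. By Lemma~\ref{lem:suffice}, choose a partition $N(D)$ whose utilities dominate $v(D)$, and put $\bar N_{i,D_i}=\E[N_i(D)\mid D_i]$. These are bundles, and concavity gives $U_{a_i}(\bar N_{i,D_i})\ge u_i(D_i)$. Their expected total cost is
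\[
\sum_i\E\int P_T\,d\bar N_{i,D_i}=\int P_T\,dt=1=\sum_i\alpha_i .
\]
Thus some type $D_i$ of some player $i$ can afford $\bar N_{i,D_i}$. For that pair, \eqref{eq:certificate} gives $(1+\varepsilon)x_i^T(D_i)\ge u_i(D_i)-o(1)$. There are finitely many pairs, so this inequality passes to each limit outcome for at least one pair. This proves (ii).

For (iii), suppose that some $u\in\mathcal U(D)$ strictly dominates an accumulation point of sincere play. By Lemma~\ref{lem:suffice}, \eqref{eq:lip}, and \eqref{eq:sincere}, for some large $T$ there is a partition that every reported type strictly prefers to her clearing bundle. Each of its bundles must then cost more than the corresponding share. But every partition has total cost one, a contradiction.
\end{proof}

\section{Price of anarchy one with commonly known distributions}\label{sec:common}

If some $D_i$ is concentrated at zero, every outcome has price of anarchy one and that player's guarantee is trivial. So assume $\E[V_i]>0$ for all $i$, and define
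\[
\lambda(D)=\max_{\text{partitions }N}\ \min_i\frac{U_{a_i}(N_i)}{\phi(\alpha_i,D_i)}\ge1 .
\]
Concavity gives $\phi(\alpha_i,D_i)\ge\alpha_i\E[V_i]$. Together with \eqref{eq:lip}, this shows that $\lambda$ is continuous in the types. We will prove that every limit outcome satisfies
\begin{equation}\label{eq:kalai}
x_i\ge\lambda(D)\,\phi(\alpha_i,D_i)\qquad\text{for all }i.
\end{equation}
By Lemma~\ref{lem:suffice}, this implies price of anarchy one.

\subsection{A finite reporting game}

Fix $k\ge3$, and measure the utility of player $i$ in units of $\E[V_i]$. Her vector $q_i$ of class means then lies in the compact set $\Sigma$ of nonnegative nondecreasing vectors in $\mathbb R^k$ with average one. Every class rule pays her between $0$ and $1$. Put
\[
\alpha_*=\min_i\alpha_i,\qquad d=\frac{\alpha_*}{4k},\qquad J=nk^2,\qquad \mu=\frac d{3J}.
\]

\emph{Grids.} For $j\in[J]$, grid $j$ divides $\mathbb R^k$ into half-open cubes of side $d$, shifted by $(jd/J)(1,\dots,1)$. It is \emph{clear} if, for each $i$, all points within sup-distance $\mu$ of $q_i$ lie in one cube. Each of the $nk$ true coordinates prevents at most one grid from being clear. So a fraction at least $1-1/k$ of the grids is clear.

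\emph{Rules.} Let $\theta$ be a profile of $n$ cubes of one grid, each meeting $\Sigma$. Fix representatives $\hat q_i\in\theta_i\cap\Sigma$, and let $\chi^\theta$ be the class rule of a partition attaining $\lambda(\hat q)$. The \emph{default rule} is the class rule of the proportional partition, with the good discarded with probability $1/k$. It pays $(1-1/k)\phi(\alpha_i,q_i)$. If $q_i\in\theta_i$, then \eqref{eq:lip} gives
\begin{equation}\label{eq:beat}
\pi_i(\chi^\theta)\ge\phi(\alpha_i,q_i)-2d\ge\Bigl(1-\frac1k\Bigr)\phi(\alpha_i,q_i)+\frac{\alpha_*}{2k}.
\end{equation}

\emph{Scores.} For $s\in\Sigma$, serving player $i$ alone with probability $s(c_i)/\|s\|_2$ pays her the \emph{score} $\langle q_i,s\rangle/(k\|s\|_2)$. By Cauchy--Schwarz, its unique maximizer over $\Sigma$ is $s=q_i$. Call $s$ \emph{far} if $\|s-q_i\|_\infty\ge\mu$. By compactness, there are $\gamma_0\in(0,1]$ and a finite set $\Sigma_0\subset\Sigma$ such that, for every $q_i\in\Sigma$, some member of $\Sigma_0$ outscores every far vector by at least $\gamma_0$. Put
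\[
\gamma=\frac{\gamma_0}{2nk},\qquad H=\lceil2/\gamma\rceil .
\]

\emph{Messages.} Each player sends a self-report $s_i\in\Sigma_0$. For each grid, she also sends a list of $H$ cube profiles. An entry is a \emph{mismatch} if it differs from the profile of cubes containing the self-reports. A player is \emph{fined on grid $j$} if she has a mismatch at the earliest position at which anyone's list for that grid has one.

\emph{Payoffs.} The payoff is a weighted sum over the following blocks, whose total weight is at most one.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item For each player, a block of weight $1/(nk)$ pays her the score of her self-report.
\item For each player and grid, a block of weight $\gamma/J$ gives her the good unless she is fined on that grid.
\item For each grid and position $h\le H$, a block of weight $(1-2/k)/(JH)$ applies $\chi^\theta$ if all players list the same $\theta$ at position $h$. Otherwise it applies the default rule.
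\end{enumerate}

\begin{lemma}[Unravelling]\label{lem:unravel}
There is a constant $C_k$, independent of the true profile, with the following property. In every mixed $\delta$-equilibrium of this game, with probability at least $1-C_k\delta$, all entries on all clear grids equal the true cube profile.
\end{lemma}

\begin{proof}
Replacing a far self-report by a best one gains at least $2\gamma$ in (a), loses at most $\gamma$ in (b), and does not affect (c). Hence the event $\mathcal B_0$ that some self-report is far has probability at most $n\delta/\gamma$.

Fix a clear grid. Let $\mathcal B_h$ be the union of $\mathcal B_0$ and the event that some entry in the first $h$ positions is false. Let player $i$ deviate by making her entry at position $h$ true. On $\mathcal B_{h-1}$ she loses at most $1$. Outside $\mathcal B_{h-1}$, the deviation matters only if her entry was false, in which case she was fined. There are two cases.

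If another entry at position $h$ is false, she escapes the fine. She gains $\gamma/J$ and loses at most $1/(JH)\le\gamma/(2J)$. If all other entries at position $h$ are true, the default rule is replaced by the rule of the true cube profile. She gains by \eqref{eq:beat}, and her fine cannot increase.

In either case her net gain is at least some $\gamma_1>0$ independent of the true profile. Summing the equilibrium inequalities over the players gives
\[
\Pr(\mathcal B_h)\le\Pr(\mathcal B_{h-1})+\frac n{\gamma_1}\bigl(\delta+\Pr(\mathcal B_{h-1})\bigr).
\]
Induction on $h$ and a union bound over the grids finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:common}}

\begin{proof}
Collect the messages before the first round. Give each block its weight's fraction of the $T$ rounds, rounded down, and run Lemma~\ref{lem:enforce} separately in each block. Conditional on the messages, a player's normalized per-round utility is at most her static payoff plus $C_k'T^{-1/3}$. By announcing true classes, she secures her static payoff minus $C_k'T^{-1/3}$. The constant $C_k'$ does not depend on the distributions.

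Let $k=k(T)$ tend to infinity so slowly that
\[
(1+C_k)\,\delta^*_T\to0,\qquad\text{where }\delta^*_T=k\delta_T/T+2C_k'T^{-1/3}.
\]

A player who knows only her own type can always list profiles whose $i$th cube contains $q_i$, and then announce true classes. By \eqref{eq:beat}, every block in (c) pays her at least $(1-1/k)\phi(\alpha_i,q_i)$. Letting $k\to\infty$ gives the fair-floor guarantee.

Now fix $D$ and take $T$ so large that $\E[V_i]\ge1/k$ for all $i$. A player can change her initial message and then announce true classes. So the initial messages of a $\delta_T$-equilibrium form a $\delta^*_T$-equilibrium of the static game. She can also keep her message and announce true classes. So her normalized equilibrium utility is at least her static payoff minus $\delta^*_T$.

By Lemma~\ref{lem:unravel}, with probability $1-o(1)$, blocks of total weight $1-o(1)$ apply $\chi^\theta$ for a true cube profile $\theta$. The representatives of the true cubes converge in $L^1$ to $Q_{D_i}/\E[V_i]$, uniformly over the grids. By \eqref{eq:lip} and the continuity of $\lambda$, each such block pays player $i$ at least $\lambda(D)\phi(\alpha_i,D_i)/\E[V_i]-o(1)$. This proves \eqref{eq:kalai}.
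\end{proof}

\section{A polynomial loss is unavoidable with private distributions}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\beta=1/(100n)$, $m=1200/\beta$, and $s=1/(2m)$. Let $\xi_i$ be zero with probability $1-\beta$ and uniform on $[0,1]$ otherwise. A player of type $\theta_i>-1$ has value $1+(1+\theta_i)\xi_i$. Let $\theta_1$ be uniform on $\{0,s,\dots,ms\}$, let $\theta_2$ be uniform on $\{0,-s,\dots,-ms\}$, and let $\theta_i=0$ for $i\ge3$.

The floor is $\phi(\theta_i)=1/n+(1+\theta_i)y$ for a constant $y\in[0,\beta/2]$. Define
\[
M(\theta_1,\theta_2)=\E\bigl[\max_iV_i\bigr],\qquad W=M-\sum_i\phi(\theta_i).
\]
For identical players the proportional clock rule is efficient, so $W(0,0)=0$. Since $\E[\xi_i]=\beta/2$, the function $W$ is $(\beta/2)$-Lipschitz in each variable.

Fix a limit outcome $x$. Given the type profile $\theta$, let $X_i(\theta)$ and $Y_i(\theta)$ be the per-round expectations of $\one_{\{i\text{ wins}\}}$ and $\xi_i\one_{\{i\text{ wins}\}}$. Pass to a subsequence on which they converge, and use the same symbols for the limits. For every $\tilde\theta$,
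\begin{equation}\label{eq:feas}
\sum_i\bigl(X_i(\theta)+(1+\tilde\theta_i)Y_i(\theta)\bigr)\le M(\tilde\theta).
\end{equation}
Let $\ell(\theta)\ge0$ be the slack at $\tilde\theta=\theta$, and put $\Delta=\E[\ell]$. The guarantee gives $g_i(\theta_i):=x_i(\theta_i)-\phi(\theta_i)\ge0$, and
\begin{equation}\label{eq:account}
\sum_i\E[g_i]=\E[W]-\Delta .
\end{equation}

\medskip\noindent\emph{Step 1: welfare must be lost.}
Any type can imitate another, since she observes $\xi_i$. Thus, for consecutive types,
\[
g_1(\theta_1+s)\ge g_1(\theta_1)+s\,\E[Y_1-y\mid\theta_1].
\]
Applying \eqref{eq:feas} at $\tilde\theta=(\theta_1-s,\theta_2)$ gives
\[
s\,(Y_1(\theta)-y)\ge W(\theta)-W(\theta_1-s,\theta_2)-\ell(\theta).
\]
Sum these inequalities from type $0$ upward, and use $g_1(0)\ge0$ and the Lipschitz bound. The result is
\[
g_1(\theta_1)\ge\E\bigl[W(\theta)-W(0,\theta_2)\mid\theta_1\bigr]-s\beta-(m+1)\Delta .
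\]
For player 2, the same argument with $-s$ in place of $s$ gives the corresponding bound with $W(\theta_1,0)$. Inserting both into \eqref{eq:account} yields
\begin{equation}\label{eq:deficit}
2(m+1)\Delta\ge\E\bigl[W(\theta)-W(0,\theta_2)-W(\theta_1,0)+W(0,0)\bigr]-\beta/m .
\end{equation}

Let $F_t(z)=\min\{1,1-\beta+\beta z/(1+t)\}$ be the distribution function of $(1+t)\xi_i$. The floors cancel in the bracket of \eqref{eq:deficit}, which therefore equals
\[
\int_0^\infty(F_0-F_{\theta_1})(F_{\theta_2}-F_0)F_0^{\,n-2}\,dz .
\]
The integrand is nonnegative. On $[0,1/2]$ it is at least $0.99\cdot\frac23\beta^2z^2\theta_1|\theta_2|$. Since $\E[\theta_1]=\E|\theta_2|=1/4$, the expected bracket is at least $\beta^2/600$. As $\beta/m=\beta^2/1200$,
\[
\Delta\ge\frac{\beta^2}{2400(m+1)}=\Omega(n^{-3}).
\]

\medskip\noindent\emph{Step 2: the loss can be returned to every type.}
We show that $u_i(\theta_i)=x_i(\theta_i)+\Delta/n$ is feasible. By \eqref{eq:account}, $\Delta$ and each $\E[g_i]$ are at most $\E[W]\le\beta/2$. Imitation shows that the utilities of two types of one player differ by at most $\beta/4$. Also $\phi(\theta_i)\le1/n+3\beta/4$. Consequently,
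\[
1/n\le x_i(\theta_i)\le u_i(\theta_i)\le1/n+2\beta .
\]

Whenever some $\xi_j$ is positive, allocate to a player of highest value. This gives type $\theta_i$ expected utility $e_i(\theta_i)\in[0,5\beta/2]$. The remaining event has probability $\pi=(1-\beta)^n\ge0.99$, and on it all values equal one. Put
\[
t_i(\theta_i)=\frac{u_i(\theta_i)-e_i(\theta_i)}\pi\in\Bigl[\frac{0.9}n,\frac{1.1}n\Bigr].
\]
Since $\sum_i\E[u_i]=\E[M]=\sum_i\E[e_i]+\pi$, we have $\sum_i\E[t_i]=1$. On the remaining event, give player $i$ the good with probability
\[
t_i(\theta_i)-\frac1{n-1}\sum_{j\ne i}\bigl(t_j(\theta_j)-\E[t_j]\bigr).
\]
These numbers are positive and sum to one. The $i$th has conditional mean $t_i(\theta_i)$ given $\theta_i$. Thus the rule realizes $u$. Finally, $x_i\le2/n$ gives $u_i\ge(1+\Delta/2)x_i$ for every player and type.
\end{proof}

\section{Further questions and extensions}

\begin{enumerate}[label=\textbf{Q\arabic*.},leftmargin=2.6em]
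\item \textbf{The exponent.} For equal shares, the optimal loss lies between $\Omega(n^{-3})$ and $O(n^{-1/8}\log n)$. We have no reason to expect either bound to be sharp.
\item \textbf{Scalar bids.} Can a mechanism with one bid per round and no initial report keep the floors and have price of anarchy tending to one?
\item \textbf{Finite horizons.} The error in Lemma~\ref{lem:enforce} is exponential in $n$, and Theorem~\ref{thm:common} converges very slowly. Are horizons polynomial in $n$ enough for bounded values?
\item \textbf{Correlated types.} Theorem~\ref{thm:stable} holds for all pairs of profiles, but Proposition~\ref{prop:common} uses independent reports. What survives under correlated priors?
\end{enumerate}

\section{Conclusion}

Optimal individual guarantees do not force a constant loss of efficiency. When the players know the value distributions, a designer who does not know them can keep the fair floors and make every equilibrium asymptotically weakly Pareto efficient. When the distributions are private, some loss is unavoidable, but it vanishes polynomially with the largest share. The mechanism achieving this treats the floors as endowments in a market for priority, whose prices no small group of players can move by much.

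\begin{thebibliography}{99}\small
\bibitem[Abreu and Matsushima(1992)]{AM92} D. Abreu and H. Matsushima. Virtual implementation in iteratively undominated strategies: complete information. \emph{Econometrica} 60, 1992.
\bibitem[Andreyanov et al.(2026)]{AKS26} P. Andreyanov, I. Krasikov, and A. Suzdaltsev. Reduced forms: feasibility, extremality, optimality. arXiv:2602.17812, 2026.
\bibitem[Cole and Tao(2016)]{CT16} R. Cole and Y. Tao. Large market games with near optimal efficiency. \emph{EC}, 2016.
\bibitem[Conitzer et al.(2022)]{CKSS22} V. Conitzer, C. Kroer, E. Sodomka, and N. Stier-Moses. Multiplicative pacing equilibria in auction markets. \emph{Operations Research} 70, 2022.
\bibitem[Cs\'oka(2025)]{Cs25} E. Cs\'oka. Prior-free collusion-proof dynamic mechanisms. arXiv:2511.15727, 2025.
\bibitem[Cs\'oka(2026)]{Cs26} E. Cs\'oka. A 1.283 price-of-anarchy bound for the repeated virtual first-price auction. arXiv:2609.05499, 2026.
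\bibitem[Cs\'oka et al.(2024)]{CLRT24} E. Cs\'oka, H. Liu, A. Rodivilov, and A. Teytelboym. A collusion-proof efficient dynamic mechanism. Working paper, 2024.
\bibitem[Escobar and Toikka(2013)]{ET13} J. Escobar and J. Toikka. Efficiency in games with Markovian private information. \emph{Econometrica} 81, 2013.
\bibitem[Gorokh et al.(2021a)]{GBI21a} A. Gorokh, S. Banerjee, and K. Iyer. From monetary to nonmonetary mechanism design via artificial currencies. \emph{Mathematics of Operations Research} 46, 2021.
\bibitem[Gorokh et al.(2021b)]{GBI21b} A. Gorokh, S. Banerjee, and K. Iyer. The remarkable robustness of the repeated Fisher market. \emph{EC}, 2021.
\bibitem[Hildenbrand(1983)]{H83} W. Hildenbrand. On the ``law of demand''. \emph{Econometrica} 51, 1983.
\bibitem[Hylland and Zeckhauser(1979)]{HZ79} A. Hylland and R. Zeckhauser. The efficient allocation of individuals to positions. \emph{Journal of Political Economy} 87, 1979.
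\bibitem[Jackson and Sonnenschein(2007)]{JS07} M. Jackson and H. Sonnenschein. Overcoming incentive constraints by linking decisions. \emph{Econometrica} 75, 2007.
\bibitem[Lin et al.(2026a)]{LBFT26} D. X. Lin, S. Banerjee, G. Fikioris, and \'E. Tardos. Robust equilibria in shared resource allocation via strengthening Border's theorem. \emph{SODA}, 2026.
\bibitem[Lin et al.(2026b)]{LOFBT26} D. X. Lin, C. Onyeze, G. Fikioris, S. Banerjee, and \'E. Tardos. Non-monetary mechanisms for stochastic scheduling via sampled pairwise externality compensation. arXiv:2610.25067, 2026.
\bibitem[McDiarmid(1989)]{McD89} C. McDiarmid. On the method of bounded differences. \emph{Surveys in Combinatorics}, 1989.
\bibitem[Myerson and Satterthwaite(1983)]{MS83} R. Myerson and M. Satterthwaite. Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory} 29, 1983.
\bibitem[Roberts and Postlewaite(1976)]{RP76} D. J. Roberts and A. Postlewaite. The incentives for price-taking behavior in large exchange economies. \emph{Econometrica} 44, 1976.
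\end{thebibliography}

\end{document}
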